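\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\F}{\mathfrak{F}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{An algebraic proof of Yafaev's trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D. R. Yafaev constructed the spectral shift function for two self-adjoint
operators whose resolvents, raised to an odd power, differ by a trace class
operator. His proof uses double operator integrals. We obtain the same theorem
from one algebraic identity between bounded operators. The application to Dirac
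operators is included.
\end{abstract}

\maketitle

\section{Introduction}

The spectral shift function (SSF) $\xi(\lambda)=\xi(\lambda;H,H_0)$ of two
self-adjoint operators goes back to I. M. Lifshits \cite{Lif} and
M. G. Kre\u{\i}n \cite{Kr1}. It is introduced through the trace formula
\begin{equation}\label{eq:TF}
\Tr\bigl(f(H)-f(H_0)\bigr)=\int_{-\infty}^\infty \xi(\lambda)f'(\lambda)\,d\lambda .
\end{equation}
Kre\u{\i}n established this formula first when $H-H_0$ lies in the trace class
$\Sch_1$, and then \cite{Kr2} for \emph{resolvent comparable} pairs. These are the
pairs for which $R(z)=(H-z)^{-1}$ and $R_0(z)=(H_0-z)^{-1}$ differ by a trace
class operator for some, and then for every, non-real $z$. M. Sh. Birman and
Kre\u{\i}n \cite{BK} related the SSF of such a pair to its scattering matrix:
\begin{equation}\label{eq:BK}
S(\lambda;H,H_0)-I\in\Sch_1,\qquad \Det S(\lambda;H,H_0)=e^{-2\pi i\xi(\lambda)} .
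\end{equation}

For differential operators one often knows only that
\begin{equation}\label{eq:Rm}
R^m(z)-R_0^m(z)\in\Sch_1,\qquad \Im z\neq0,
\end{equation}
with some $m>1$. T. Kato \cite{Ka} showed that wave operators still exist in this
situation. D. R. Yafaev \cite{Y} extended \eqref{eq:TF} and \eqref{eq:BK} to it for
odd $m$, with no assumption of semiboundedness.

Yafaev takes an increasing function $\varphi$ equal to $\lambda^m$ near infinity
and applies the classical theory to $\varphi(H_0)$, $\varphi(H)$. The difficulty
is to show that this pair is resolvent comparable. To do so, he cuts
$(\varphi-i)^{-1}$ into two pieces and represents each of the resulting operator
differences as a double operator integral. The kernels and their derivatives are
estimated region by region, and a multiplier criterion of Birman and Solomyak is
applied. The same method is developed in \cite{CGLNPS}, where that criterion is
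proved in detail and norm estimates are derived; see also
\cite[Chapter~8]{CGLNSZ}. Related bounds for $f(H)-f(H_0)$ with smooth $f$ are
obtained in \cite{GN} from almost analytic extensions. We know of no earlier
proof of Yafaev's theorem that avoids double operator integrals.

We keep Yafaev's reduction to the resolvent comparable case, but choose for
$\varphi$ a polynomial, such as $\lambda^m+\lambda$. The new observation is that an
expansion of a polynomial $P$ of degree $m$ in the powers $(\lambda-z_j)^m$ gives
a finite expansion of $P(H)^{-1}-P(H_0)^{-1}$ in the operators
$R^m(z_j)-R_0^m(z_j)$, with bounded factors on both sides. This is identity
\eqref{eq:id}, which is checked by multiplying out. It replaces the whole of
\cite[Section~3]{Y}. The only results quoted in the proof are the classical ones
for resolvent comparable pairs, on which \cite{Y} relies as well.

\section{The spectral shift function}

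All operators act in a separable Hilbert space; for the notions of scattering
theory we refer to \cite{Ybook}. Denote by $\F_m$ the class of functions $f$ on
$\R$ that have two bounded derivatives and satisfy
\begin{equation}\label{eq:Fm}
\partial^\alpha\bigl(f(\lambda)-f_0\lambda^{-m}\bigr)
=O(|\lambda|^{-m-\epsilon-\alpha}),\qquad |\lambda|\to\infty,\quad \alpha=0,1,2,
\end{equation}
with some $\epsilon>0$ and some constant $f_0$ (one constant for both signs of
$\lambda$). We need the following classical facts.

\begin{theorem}[Kre\u{\i}n, Birman, Kato]\label{classical}
Let $h_0$, $h$ be self-adjoint and $(h-i)^{-1}-(h_0-i)^{-1}\in\Sch_1$.

\textup{(i)} The wave operators $W_\pm(h,h_0)$ exist and are complete. If
$\psi\in C^\infty(\R)$ is real and $\psi'>0$, then $W_\pm(\psi(h),\psi(h_0))$
exist and equal $W_\pm(h,h_0)$.

\textup{(ii)} There is a real function $\eta$ with
$\int|\eta(\mu)|(1+|\mu|)^{-2}d\mu<\infty$ such that, for every $g\in\F_1$,
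\[
g(h)-g(h_0)\in\Sch_1,\qquad
\Tr\bigl(g(h)-g(h_0)\bigr)=\int_{-\infty}^\infty\eta(\mu)g'(\mu)\,d\mu ,
\]
and, for almost every $\mu$ in the core of the spectrum of $h_0$,
\[
S(\mu;h,h_0)-I\in\Sch_1,\qquad \Det S(\mu;h,h_0)=e^{-2\pi i\eta(\mu)} .
\]
\end{theorem}

Part (i) is the Birman--Kato invariance principle. It is the case
$\psi_n(\mu)=\Re(\mu-in)^{-1}$ of \cite[Theorem~2]{Ka}; see also
\cite[Chapter~6]{Ybook}. Part (ii) comes from \cite{Kr2,BK}; see
\cite[\S8.7]{Ybook}.

The result to be proved is Theorem~2.2 of \cite{Y}.

\begin{theorem}[Yafaev]\label{main}
Suppose that $m$ is odd and that self-adjoint operators $H_0$, $H$ satisfy
\eqref{eq:Rm} for all non-real $z$. Then there is a real function $\xi$ with
\begin{equation}\label{eq:xi}
\int_{-\infty}^\infty|\xi(\lambda)|(1+|\lambda|)^{-m-1}\,d\lambda<\infty
\end{equation}
and the following properties. For every $f\in\F_m$, the operator $f(H)-f(H_0)$ is
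trace class and \eqref{eq:TF} holds. For almost every $\lambda$ in the core of
the spectrum of $H_0$, both relations \eqref{eq:BK} hold.
\end{theorem}

We pass from Theorem~\ref{classical} to Theorem~\ref{main} by means of the next
statement, in which the parity of $m$ plays no role.

\begin{theorem}\label{poly}
Suppose that the inclusion in \eqref{eq:Rm} holds at $m+1$ distinct non-real
points $z_0,\dots,z_m$. Then
\[
P(H)^{-1}-P(H_0)^{-1}\in\Sch_1
\]
for every complex polynomial $P$ of degree $m$ without real zeros.
\end{theorem}

Theorem~\ref{poly} is proved in Section~3. Once it is known, only a change of
variables remains, as in \cite[Section~2]{Y}.

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a real monic polynomial $\varphi$ of degree $m$ with $\varphi'>0$ on $\R$.
Since $m$ is odd, we may take $\varphi(\lambda)=\lambda^m+\lambda$ (or
$\varphi(\lambda)=\lambda$ if $m=1$). Its inverse $\psi:\R\to\R$ is smooth, and
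$\psi'>0$. By Theorem~\ref{poly} with $P=\varphi-i$, the operators
$h_0=\varphi(H_0)$ and $h=\varphi(H)$ satisfy the hypothesis of
Theorem~\ref{classical}. With the function $\eta$ given by that theorem, put
\[
\xi(\lambda)=\eta(\varphi(\lambda)).
\]
The substitution $\mu=\varphi(\lambda)$ gives \eqref{eq:xi}, because
$\varphi'(\lambda)(1+|\varphi(\lambda)|)^{-2}\geq c(1+|\lambda|)^{-m-1}$ with $c>0$.

Let $f\in\F_m$; we may assume that $\epsilon\leq1$ in \eqref{eq:Fm}. We claim that
$g=f\circ\psi\in\F_1$. The rational function $\lambda^{-m}-1/\varphi(\lambda)$ is
$O(|\lambda|^{-m-1})$, so $F=f-f_0/\varphi$ satisfies
$F^{(\alpha)}(\lambda)=O(|\lambda|^{-m-\epsilon-\alpha})$ for $\alpha=0,1,2$. The
function $g(\mu)-f_0\mu^{-1}$ and its first two derivatives are the values at
$\lambda=\psi(\mu)$ of
\[
F,\qquad \frac{F'}{\varphi'},\qquad
\frac{F''}{(\varphi')^2}-\frac{F'\varphi''}{(\varphi')^3}.
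\]
These are $O(|\lambda|^{-m-\epsilon-m\alpha})=O(|\mu|^{-1-\epsilon/m-\alpha})$ with
$\alpha=0,1,2$, respectively. Since $g'$ and $g''$ are also locally bounded, the
claim follows. Therefore $f(H)-f(H_0)=g(h)-g(h_0)$ is trace class, and its trace is
\[
\int_{-\infty}^\infty\eta(\mu)g'(\mu)\,d\mu
=\int_{-\infty}^\infty\xi(\lambda)f'(\lambda)\,d\lambda .
\]

Finally, $H_0=\psi(h_0)$ and $H=\psi(h)$. By Theorem~\ref{classical}(i) the two
pairs have the same wave operators, and hence the same scattering operator. The
unitary map $u(\mu)\mapsto\varphi'(\lambda)^{1/2}u(\varphi(\lambda))$ turns a
spectral representation of the absolutely continuous part of $h_0$ into one for
$H_0$. In these representations
$S(\lambda;H,H_0)=S(\varphi(\lambda);h,h_0)$. As $\varphi$ and $\psi$ preserve
null sets, \eqref{eq:BK} follows from Theorem~\ref{classical}(ii).
\end{proof}

\section{Proof of Theorem~\ref{poly}}

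The polynomials $(\lambda-z_j)^m$, $j=0,\dots,m$, form a basis of the polynomials
of degree at most $m$. Indeed, the matrix $\binom mk(-z_j)^k$ of their
coefficients is a Vandermonde matrix whose columns are multiplied by non-zero
numbers. So we can write
\begin{equation}\label{eq:P}
P(\lambda)=\sum_j c_j(\lambda-z_j)^m ,\qquad c_j\in\C .
\end{equation}
The functions $q_j(\lambda)=(\lambda-z_j)^m/P(\lambda)$ are bounded on $\R$,
because $P$ has degree $m$ and no real zeros. By the spectral theorem,
$q_j(H)R^m(z_j)=P(H)^{-1}$ and $R_0^m(z_j)q_j(H_0)=P(H_0)^{-1}$. Hence
\begin{equation}\label{eq:one}
q_j(H)\bigl(R^m(z_j)-R_0^m(z_j)\bigr)q_j(H_0)
=P(H)^{-1}q_j(H_0)-q_j(H)P(H_0)^{-1}.
\end{equation}
Multiply by $c_j$ and sum over $j$. Since $\sum_jc_jq_j=1$ by \eqref{eq:P}, we get
\begin{equation}\label{eq:id}
P(H)^{-1}-P(H_0)^{-1}
=\sum_j c_j\,q_j(H)\bigl(R^m(z_j)-R_0^m(z_j)\bigr)q_j(H_0).
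\end{equation}
Every term on the right is trace class. This proves Theorem~\ref{poly}, and with
it Theorem~\ref{main}. \qed

\medskip

The following remarks compare the argument with earlier work. They are not needed
for the proof.

\begin{remark}\label{const}
Identity \eqref{eq:id} remains true if \eqref{eq:P} is replaced by
$P=c+\sum_jc_j(\lambda-z_j)^m$ with a constant $c$. In that case
$\sum_jc_jq_j=1-c/P$, and the two extra terms $\mp cP(H)^{-1}P(H_0)^{-1}$ coming
from \eqref{eq:one} cancel. For $m=1$ and a single point $z_j$, this is the
familiar formula which shows that resolvent comparability does not depend on $z$;
see, for example, \cite[Appendix~A]{GN}.
\end{remark}

\begin{remark}
The intermediate result \cite[Theorem~2.3]{Y} is recovered. If
$\varphi\in C^2(\R)$ is real and equals $\lambda^m$ near infinity, then
$(\varphi-i)^{-1}\in\F_m$. By Theorem~\ref{main}, $\varphi(H_0)$ and $\varphi(H)$
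are resolvent comparable.
\end{remark}

\begin{remark}
Although \cite{Y} assumes \eqref{eq:Rm} for all non-real $z$, the proof there uses
only two suitably chosen imaginary points. Two points suffice here as well. Let
$n=m-1\geq2$ be even. The polynomial $v(\lambda)=\Re(1+i\lambda)^n$, $\lambda\in\R$,
exceeds $1/2$ in a neighbourhood of zero and satisfies $|v(\lambda)|\leq C\lambda^n$
outside it. Thus
\[
u_a(\lambda)=(C+1)\Re(\lambda-ia)^n+v(\lambda)
\]
is bounded below by a positive multiple of $(1+|\lambda|)^n$ when $a=0$. The same
is true for small $a>0$, since the coefficients of $u_a$ are continuous in $a$.
Integrating $u_a$ and normalizing, we obtain a real monic polynomial $\varphi$ of
degree $m$, with $\varphi'>0$, in the span of $(\lambda\pm i)^m$ and
$(\lambda\pm ia)^m$. Remark~\ref{const} applies to $P=\varphi-i$, and \eqref{eq:Rm}
passes from $z$ to $\bar z$ on taking adjoints. So Theorem~\ref{main} holds if
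\eqref{eq:Rm} is assumed only at $z=i$ and $z=ia$.
\end{remark}

\section{The Dirac operator}

For completeness we derive the application given in \cite{Y}. The commutator
argument below is that of \cite[Section~4]{Y}, restricted to the exponents which
are needed.

In the space $L_2(\R^3;\C^4)$ consider the operators
\[
H_{00}=\sum_{j=1}^3\alpha_jD_j+M\alpha_0,\qquad H_0=H_{00}+V_0,\qquad H=H_0+V .
\]
Here $D_j=-i\partial/\partial x_j$, $M>0$, and the Hermitian matrices
$\alpha_0,\dots,\alpha_3$ satisfy $\alpha_j\alpha_k+\alpha_k\alpha_j=2\delta_{jk}I$.
The potentials $V_0$ and $V$ are bounded Hermitian matrix functions, and
\begin{equation}\label{eq:V}
|V(x)|\leq C(1+|x|)^{-\rho},\qquad \rho>3 .
\end{equation}
All three operators are self-adjoint on the Sobolev space
$\mathsf{H}^1(\R^3;\C^4)$. Put $w(x)=(1+|x|^2)^{-\rho/8}$, so that $w\in L_4(\R^3)$
and $w^{-4}V$ is bounded. We use H\"older's inequality for the Schatten classes
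$\Sch_p$ and the fact that $a(x)b(D)\in\Sch_4$ whenever $a,b\in L_4(\R^3)$; see
\cite[Theorems~2.8 and~4.1]{Si}.

\begin{proposition}\label{weights}
For $k=1,2,3$ and $\Im z\neq0$, the operators $w^kR^k(z)$ and $R^k(z)w^k$ belong
to $\Sch_{4/k}$. The same holds with $R_0$ in place of $R$.
\end{proposition}

\begin{proof}
By taking adjoints, it is enough to treat $w^kR^k(z)$. The case $k=1$ holds because
$w(1+|D|^2)^{-1/2}\in\Sch_4$ and $(1+|D|^2)^{1/2}R(z)$ is bounded. On
$\mathsf{H}^1$ we have $[H,w^{k+1}]=b_kw^{k+1}$, where
$b_k=-i(k+1)w^{-1}\sum_{j=1}^3\alpha_j\partial_jw$ is a bounded matrix function.
Hence $w^{k+1}R=Rw^{k+1}+Rb_kw^{k+1}R$ for $R=R(z)$, and so
\[
w^{k+1}R^{k+1}=(Rw)\bigl(w^kR^k+b_k(w^kR^k)R\bigr).
\]
Since $Rw\in\Sch_4$, H\"older's inequality gives the step from $k$ to $k+1$. The
statement for $R_0$ is the case $V=0$.
\end{proof}

\begin{theorem}[Yafaev]
Under assumption \eqref{eq:V}, all conclusions of Theorem~\ref{main} hold for the
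Dirac operators $H_0$, $H$ with $m=3$.
\end{theorem}

\begin{proof}
Two differentiations of $R(z)-R_0(z)=-R(z)VR_0(z)$ in $z$ give
\[
R^3(z)-R_0^3(z)
=-\sum_{k=1}^3\bigl(R^k(z)w^k\bigr)\bigl(w^{-4}V\bigr)\bigl(w^{4-k}R_0^{4-k}(z)\bigr).
\]
By Proposition~\ref{weights}, the outer factors lie in $\Sch_{4/k}$ and
$\Sch_{4/(4-k)}$. Each term is therefore trace class, and Theorem~\ref{main}
applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} M. Sh. Birman and M. G. Kre\u{\i}n,
\emph{On the theory of wave operators and scattering operators},
Dokl. Akad. Nauk SSSR \textbf{144} (1962), 475--478.

\bibitem{CGLNPS} A. Carey, F. Gesztesy, G. Levitina, R. Nichols, D. Potapov and
F. Sukochev, \emph{Double operator integral methods applied to continuity of
spectral shift functions}, J. Spectr. Theory \textbf{6} (2016), 747--779;
arXiv:1511.07998.

\bibitem{CGLNSZ} A. Carey, F. Gesztesy, G. Levitina, R. Nichols, F. Sukochev and
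D. Zanin, \emph{The limiting absorption principle for massless Dirac operators,
properties of spectral shift functions, and an application to the Witten index of
non-Fredholm operators}, EMS Press, 2023; arXiv:2105.03024.

\bibitem{GN} F. Gesztesy and R. Nichols,
\emph{Some applications of almost analytic extensions to operator bounds in trace
ideals}, Methods Funct. Anal. Topology \textbf{21} (2015), 151--169;
arXiv:1502.01078.

\bibitem{Ka} T. Kato, \emph{Wave operators and unitary equivalence},
Pacific J. Math. \textbf{15} (1965), 171--180.

\bibitem{Kr1} M. G. Kre\u{\i}n, \emph{On the trace formula in perturbation theory},
Mat. Sbornik \textbf{33} (1953), 597--626.

\bibitem{Kr2} M. G. Kre\u{\i}n, \emph{On perturbation determinants and the trace
formula for unitary and self-adjoint operators},
Dokl. Akad. Nauk SSSR \textbf{144} (1962), 268--271.

\bibitem{Lif} I. M. Lifshits, \emph{On a problem of perturbation theory connected
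with quantum statistics}, Uspekhi Mat. Nauk \textbf{7} (1952), no.~1, 171--180.

\bibitem{Si} B. Simon, \emph{Trace ideals and their applications}, 2nd ed.,
Amer. Math. Soc., Providence, RI, 2005.

\bibitem{Ybook} D. R. Yafaev, \emph{Mathematical scattering theory: General
theory}, Amer. Math. Soc., Providence, RI, 1992.

\bibitem{Y} D. R. Yafaev, \emph{A trace formula for the Dirac operator},
Bull. London Math. Soc. \textbf{37} (2005), 908--918; arXiv:math/0406112.

\end{thebibliography}

\end{document}
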